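\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\uU}{\mathbf{U}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Het}{\mathrm{H}^1_{\text{\rm\'et}}}
\newcommand{\Wgr}{W^{\mathrm{gr}}}
\newcommand{\quo}[1]{\overline{#1}}
\newcommand{\form}[1]{\langle #1\rangle}
\DeclareMathOperator{\corad}{corad}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
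\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[Hermitian Forms over Regular Semilocal Rings]{Rationally Isomorphic Hermitian Forms over Regular Semilocal Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a regular semilocal domain with $2\in R^\times$, of any dimension and possibly ramified. We study hermitian forms over an $R$-order with involution, allowing both the order and the form to degenerate mildly along a regular divisor. We determine the exact number of forms that are rationally isomorphic to a given one and share its base module and coradical. This number is $1$ unless an explicit obstruction is present. The obstruction already occurs over discrete valuation rings, so our result corrects, as well as extends, the one-dimensional theorem of Bayer-Fluckiger and First. A special case is the Grothendieck--Serre conjecture over $R$ for the unitary, symplectic and special orthogonal groups of Azumaya algebras with involution.
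\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $R$ be a regular semilocal domain with $2\in R^\times$ and fraction field $F$. The \emph{coradical} $\corad(f)$ of a hermitian form $f$ on a projective module $P$ is the cokernel of the induced map $P\to P^*$. Extending a result of Auel, Parimala and Suresh \cite[Cor.~3.8]{APS}, Bayer-Fluckiger and First obtained:

\begin{thm}[{\cite[Th.~4.7]{BF}}]
Suppose that $\dim R=1$. Let $f,f'$ be hermitian forms over a maximal $R$-order with involution, with semisimple and isomorphic coradicals. If $f_F\cong f'_F$, then $f\cong f'$.
\end{thm}

Their main theorem \cite[Th.~4.1(i)]{BF} asserts the same for all hereditary orders, provided $f$ and $f'$ have the same base module. For unimodular forms over Azumaya algebras, such statements are predicted in every dimension by:

\begin{cnj}[Grothendieck, Serre]
If $\mathbf{G}$ is a reductive group scheme over a regular local ring, then every rationally trivial $\mathbf{G}$-torsor is trivial.
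\end{cnj}

The conjecture is known in dimension $1$ (Nisnevich and Guo, see \cite{Guo}), for rings containing a field \cite{FP,Panin}, and, by recent work of Liu \cite{Liu}, for all unramified rings. Earlier results on hermitian forms include \cite{OP,GP}. Over ramified rings, hermitian forms over Azumaya algebras were treated in low dimension \cite{BFP,First}, and Tursunbaev \cite{Tur} has just settled the case of unimodular \emph{quadratic} forms in all dimensions. The non-reductive side of \cite{BF} was pursued in \cite{BFH} and \cite{Zid}, in both cases over Dedekind rings.

\medskip

In this paper $R$ is arbitrary, and both the algebra and the form may degenerate. Fix $0\neq\pi\in R$ such that $R/\pi R$ is regular or zero. We work with $R$-orders $A$ that are \emph{tame along $\pi$}: \'etale-locally, they have the block shape of a hereditary order, with $\pi$ or a tame root of $\pi$ in the role of the uniformizer (Section~\ref{sec:orders}). Such an order has a distinguished ideal $J$, and we call a form \emph{nearly unimodular} if its coradical is a projective $A/J$-module. When $\dim R=1$ and $\pi R=\Jac(R)$, this is the notion used in \cite{BF}.

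Let $R_{(\pi)}$ be the semilocalization of $R$ at the prime factors of $\pi$. Let $\gen(f)$ be the set of isomorphism classes of forms $f'$ such that $f'_F\cong f_F$ and the base module and coradical of $f'$ are isomorphic to those of $f$. Our main result is:

\begin{thm*}[cf.\ Th.~\ref{TH:main}, Cor.~\ref{CR:maximal}]
Let $A$ be an $R$-order with involution which is tame along $\pi$, and let $f,f'$ be nearly unimodular hermitian forms over $A$.
\begin{enumerate}[\rm(i)]
\item If $f$ and $f'$ are isomorphic over $R_{(\pi)}$, then $f\cong f'$.
\item $|\gen(f)|=2^{c(f)}$, where $c(f)$ is read off from the \emph{exceptional primes} of $f$.
\item If $A\otimes_RR_{(\pi)}$ is a maximal order, e.g.\ if $A$ is Azumaya, then $f_F\cong f'_F$ and $\corad(f)\cong\corad(f')$ imply $f\cong f'$.
\end{enumerate}
\end{thm*}

Exceptional primes occur only for forms of orthogonal type over non-maximal orders, but they do occur. Example~\ref{EX:counter} exhibits two rationally isomorphic, non-isomorphic unimodular forms on a free module over a hereditary $\Z_{(5)}$-order. Thus \cite[Th.~4.1(i)]{BF} does not hold as stated. The missing hypothesis is precisely $c(f)=0$; in dimension $1$ we prove this for all hereditary orders, tame or not.

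Taking $\pi=1$, we get new cases of the Grothendieck--Serre conjecture.

\begin{thm*}[cf.\ Th.~\ref{TH:coh}]
Let $f$ be a unimodular hermitian form over a separable projective $R$-algebra with involution, and let $\mathbf{G}$ be its isometry group scheme or the neutral component thereof. Then $\Het(R,\mathbf{G})\to\Het(F,\mathbf{G})$ is injective.
\end{thm*}

The main theorem fails if the regular divisor $\pi=0$ is replaced by a divisor with normal crossings, or if $2\notin R^\times$ (Remark~\ref{RM:sharp}).

\medskip

We owe the basic geometric tool to Tursunbaev \cite{Tur}. Building on Panin and Pimenov \cite{PP}, he uses Gabber's alterations to turn a rational section of a \emph{smooth} projective $R$-scheme into a finite multisection of odd degree. The case $\pi=1$ of our results is a fairly direct application of this method. In general, however, the scheme of Lagrangians of a form is not projective. We replace it with a regular flat model built from a root cover of $R$, for which the method still works. The resulting multisections ramify along $\pi$, and we descend along them by constructing a suitable self-dual lattice. This gives injectivity for Witt groups. Passing from Witt classes to isometry classes takes a separate argument with linking forms.

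Sections~\ref{sec:forms} and~\ref{sec:orders} concern hermitian forms and tame orders. Section~\ref{sec:approx} approximates $R$ by rings of finite type, and Section~\ref{sec:multi} constructs the multisections. Unimodular forms are treated in Section~\ref{sec:unimod} and the main theorem is proved in Section~\ref{sec:nonunimod}. Sections~\ref{sec:coh} and~\ref{sec:gamma} give applications to torsors and to forms with a group action.

\section{Hermitian Forms}\label{sec:forms}

Except in Section~\ref{sec:approx}, where it is not needed, $2$ is assumed to be invertible.

\subsection{Witt Groups}

Let $(A,\sigma)$ be a ring with involution and let $u$ be a central element with $u^\sigma u=1$. We follow the conventions of \cite[\S1]{BF}. In particular, $u$-hermitian forms live on finitely generated projective right $A$-modules, and $f$ is \emph{unimodular} if the induced map $f_\ell:P\to P^*$ is bijective. Involutions of $R$-algebras are $R$-linear. For $a=a^\sigma\in A$, we write $\form{a}$ for the form $x^\sigma ay$ on $A$.

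Let $\Hyp(Q)$ be the hyperbolic form on $Q\oplus Q^*$. A \emph{Lagrangian} of a unimodular form $f$ is a direct summand $L$ with $L=L^\perp$. It has a Lagrangian complement, so $f\cong\Hyp(L)$. Let $GW(A)$ be the Grothendieck group of unimodular $1$-hermitian forms. The Witt group $W(A)$ is the cokernel of $\Hyp:K_0(A)\to GW(A)$. Note that $\Hyp(y)=\Hyp(y^*)$. If $A$ is graded by a finite abelian group and $\sigma$ preserves degrees, then graded modules and forms of degree $0$ similarly define a group $\Wgr(A)$.

For a commutative semilocal ring $R$ and a finite set of variables $T$, let $R(T)$ be the semilocalization of $R[T]$ at the ideals $\frakm R[T]$, with $\frakm$ maximal in $R$. The next lemma is the usual transfer argument, cf.\ \cite{BL} and \cite[Lm.~3.1]{Tur}.

\begin{lem}\label{LM:odd}
Let $A$ be a finite $R$-algebra with involution, with $R$ semilocal. Let $R'$ be $R[x]/(p)$ with $p$ monic of odd degree, or $R(T)$. Then base change to $R'$ is injective on $W(A)$, on $GW(A)$ and, if $A$ is graded, on $\Wgr(A)$.
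\end{lem}

\begin{proof}
Let $\deg p=2j+1$ and let $\psi:R'\to R$ be the coefficient of $x^{2j}$. The form $\psi(yz)$ on $R'$ is $\form{1}\oplus\Hyp(R^j)$, so $\psi$ transfers $f_{R'}$ to $f\oplus\Hyp(P^j)$. This settles the Witt groups. An element of $GW(A)$ dying over $R'$ has an underlying class in $K_0(A)$ killed by $2j+1$. That class is $0$, since $K_0$ of a semilocal ring is torsion-free, so the same formula settles $GW(A)$.

For $R(T)$, we may assume $T$ is one variable. A class dying over $R(T)$ dies over $R[T,1/g]$ for some $g$ which is nonzero modulo every $\frakm$. Fix an odd $e>\deg g$. Modulo each $\frakm$, there is a monic polynomial of degree $e$ of the form $1+cT^ig$. Lift these to one monic $p$. Then $R[T,1/g]$ maps to $R[T]/(p)$, and the first case applies.
\end{proof}

\subsection{Cancellation}

Cancellation can fail over noncommutative semilocal rings \cite{Keller}. We therefore prove the version we need; compare \cite{Reiter,Keller}.

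\begin{prp}\label{PR:cancel}
Let $A$ be a semilocal ring with involution, and let $f,f'$ be unimodular $1$-hermitian forms with the same class in $GW(A)$. If $f$ has an orthogonal summand $\form{b}$ with $b\in A^\times$, then $f\cong f'$.
\end{prp}

\begin{proof}
Every unimodular form is a summand of some $\Hyp(A^m)$, so by induction we may assume $f\oplus\Hyp(A)\cong f'\oplus\Hyp(A)=:(V,h)$. Call a totally isotropic summand of $V$ isomorphic to $A$ a \emph{line}, and call two lines \emph{opposite} if $h$ pairs them perfectly. For opposite lines, $L^\perp/L\cong(L\oplus L')^\perp\cong L'^\perp/L'$. It is thus enough to show that the graph of opposite lines is connected.

Given a line $eA$, any line opposite to it modulo $\Jac(A)$ lifts: choose a lift $e'$ of a generator with $h(e,e')=1$, and subtract $e\,h(e',e')/2$. Also, lines with the same reduction have a common opposite. So we may assume $A$ is semisimple. The graph contains a triangle $e$, $e'$, $e'+p-eb/2$, where $e,e'$ span $\Hyp(A)$ and $p$ spans $\form{b}$. A finite product of connected graphs containing triangles is connected. Hence we may assume that $A=\mathrm{M}_m(D)$ or $A=\mathrm{M}_m(D)\times\mathrm{M}_m(D)^{\mathrm{op}}$ with the exchange involution, $D$ being a division ring.

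In the second case, lines are pairs $W\subseteq K$ of subspaces of a $D$-vector space, of dimension $m$ and codimension $m$. Two pairs are opposite when each $W$ is a complement of the other $K$. Given $(W,K)$ and $(W',K')$, choose a common complement $W''$ of $K$ and $K'$. Modulo $W''$, choose a common complement $K''/W''$ of the images of $W$ and $W'$. Then $(W'',K'')$ is opposite to both pairs.

In the first case, lines correspond by Morita theory to totally isotropic $m$-dimensional subspaces of an $\varepsilon$-hermitian space over $D$ of dimension at least $3m$. If $W\neq W'$, pick $w'\in W'\setminus W$ and a hyperplane of $W$ containing $W\cap W'$ and orthogonal to $w'$. Their span meets $W'$ in a larger subspace. So we may assume $W_0=W\cap W'$ has dimension $m-1$. Splitting off $\Hyp(W_0)$, we are left with two independent isotropic vectors $w,w'$ in a space of dimension at least $3$, and we need an isotropic vector orthogonal to neither. If $h(w,w')=0$, take $x$ with $h(w,x)=h(w',x)=1$ and correct it by a multiple of $w$. Otherwise, scale so that $h(w,w')=1$. Take $w+w'$ if $h$ is alternating. If it is not, take $w'+p-w\,h(p,p)/2$ with $p$ anisotropic and orthogonal to $w,w'$.
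\end{proof}

\section{Tame Orders}\label{sec:orders}

In this section, $R$, $F$, $\pi$ and $R_{(\pi)}$ are as in the introduction, and $\quo{R}=R/\pi R$. The ring $R$ is factorial, and the prime factors of $\pi$ are pairwise comaximal. Thus $R_{(\pi)}$ is a semilocal principal ideal domain, equal to $F$ if $\pi\in R^\times$. A subscript $(\pi)$ denotes base change to $R_{(\pi)}$.

\subsection{Definition and First Properties}

Let $R'$ be the strict henselization of $R$ at a maximal ideal containing $\pi$. Let $\calO=R'[\varpi]/(\varpi^e-\pi)$ with $e\in R'^\times$. A \emph{standard order} over $R'$ is the ring $\calO^{[m_1,\dots,m_r]}$ of block matrices over $\calO$, with diagonal blocks of sizes $m_i>0$, whose entries above the diagonal blocks lie in $\varpi\calO$. Let $w_k$ be the number of the block containing the index $k$, and put
\[
v(\varpi^ae_{kl})=ar+w_k-w_l .
\]
The order is spanned by the monomials with $v\geq0$. Those with $v\geq 1$ span an invertible ideal $J$, with quotient $\prod_i\mathrm{M}_{m_i}(R'/\pi R')$. Those with $v\geq b$ span $J^b$, so $J^{er}$ is generated by $\pi$.

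A finite projective $R$-algebra $A$ is \emph{tame along $\pi$} if, over the strict henselization at each maximal ideal $\frakm$, it becomes a product of standard orders when $\pi\in\frakm$, and a product of matrix algebras when $\pi\notin\frakm$.

For such $A$, let $J$ be the preimage of the largest nilpotent ideal of $A/\pi A$. This ideal commutes with \'etale base change. Hence $J$ is invertible, $\quo{A}:=A/J$ is separable and projective over $\quo{R}$, and $A[1/\pi]$ is separable over $R[1/\pi]$. If $\pi\notin R^\times$, then $A_{(\pi)}$ is hereditary with radical $J_{(\pi)}$.

\begin{example}
Separable projective algebras are tame along every $\pi$. So are $R[\sqrt{\pi}]$ and the quaternion orders with $i^2\in R^\times$, $j^2=\pi$. If $\dim R=1$, $\pi R=\Jac(R)$ and the residue fields are perfect, then every hereditary order in a central simple $F$-algebra is tame, by the structure theory in \cite[\S39]{Reiner}.
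\end{example}

\begin{lem}\label{LM:modules}
\begin{enumerate}[\rm(i)]
\item Let $A_1$ be a separable projective algebra over a regular semilocal ring. Every finitely generated module over its generic fiber extends to a projective $A_1$-module. A finitely generated projective $A_1$-module is isomorphic to (a summand of) another if this holds generically.
\item Let $A$ be tame along $\pi$. Finitely generated projective $A$-modules that are isomorphic over $R_{(\pi)}$ are isomorphic, and $K_0(A)\to K_0(A_{(\pi)})$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The second assertion can be checked modulo $\Jac(A_1)$, where it is a comparison of ranks over the center. These ranks are locally constant, so they can be computed generically. As $A_1$ has finite global dimension, the class of a generic module lifts to some $[Q]-[Q']\in K_0(A_1)$. Then $Q'$ is a summand of $Q$, and its complement is the required extension.

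(ii) Apply (i) to $\quo{A}$ and to $A_\frakm$ for $\pi\notin\frakm$. It shows that modules which are isomorphic over $R_{(\pi)}$ agree modulo $\Jac(A)$, so they are isomorphic. This also gives the injectivity. The same algebras have finite global dimension and $J$ is projective, so all simple $A$-modules have finite projective dimension. Thus $A$ has finite global dimension, which gives the surjectivity.
\end{proof}

\begin{remark}\label{RM:center}
Let $\sigma$ be an involution of a tame order $A$, and let $Z$ be the ring of central elements fixed by $\sigma$. \'Etale-locally along $\pi$, it is a product of rings $\calO$ as above, since an involution of $\calO$ sends $\varpi$ to $\pm\varpi$. So $Z$ is a product of regular semilocal domains, and $A$ is a product of orders over them, each tame along a generator of the radical of $\pi Z$. This change of base affects neither $J$ nor $A_{(\pi)}$. We may therefore assume $Z=R$ when convenient.
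\end{remark}

\subsection{Root Algebras}\label{ss:root}

Let $\pi_1,\dots,\pi_s\in R$ be nonzero and pairwise comaximal, and let $n_1,\dots,n_s\geq2$. The ring
\[
S=R[t_1,\dots,t_s]/(t_i^{n_i}-\pi_i)
\]
is graded by $G=\bigoplus_i\Z/n_i$. We call it a \emph{root algebra} if it is regular. Regularity implies that no $\pi_i$ lies in the square of a maximal ideal. The converse holds when all $n_i$ are powers of $2$.

The next proposition is a version of the familiar dictionary between orders and Azumaya algebras on root stacks, cf.\ \cite{CI}.

\begin{prp}\label{PR:graded}
Let $(A,\sigma)$ be tame along $\pi$, with $Z=R$. After replacing $R$ by some $R(T)$, there are a root algebra $S$ and a graded separable projective $S$-algebra with involution $\calA$ such that $W(A)\cong\Wgr(\calA)$, compatibly with base change to $F$.
\end{prp}

\begin{proof}
Let $\pi_i$ be the prime factors of $\pi$ and put $J_i=J+\pi_iA$. These are commuting $\sigma$-stable invertible ideals. As $\sigma$ acts transitively on the primes of the center above $\pi_i$, the number $n_i=er$ is the same for all standard factors along $\pi_i$. Thus $J_i^{n_i}=\pi_iA$. Discard the indices with $n_i=1$.

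Pass to $R(T_1,\dots,T_s)$ and replace $\pi_i$ by $T_i\pi_i$. Then $S$ is regular. Indeed, where $\pi_i$ is invertible, the equation $t_i^{n_i}=T_i\pi_i$ eliminates $T_i$. Locally at most one equation remains, and dividing by the corresponding non-zero-divisor $t_i$ gives a regular ring. Put
\[
\calA=\bigoplus_{g\in G}J_1^{-g_1}\cdots J_s^{-g_s}\,t^g\ \subseteq\ A[1/\pi]\otimes_RS .
\]
Away from the $\pi_i$, this is $A\otimes_RS$. For a standard factor along $\pi_i$, it has the $S$-basis $\varpi^ae_{kl}\,t_i^{-v(\varpi^ae_{kl})}$ with $0\leq a<e$. So it is a matrix algebra over $S[z]/(z^e-1)$, where $z=\varpi t_i^{-r}$. Hence $\calA$ is separable and projective over $S$. Finally, $\calA_0=A$ and $\calA_g\calA_{-g}=A$ for all $g$. Therefore $P\mapsto P\otimes_A\calA$ is an equivalence onto the graded projective $\calA$-modules, and it respects duality and base change.
\end{proof}

\section{Regular Semilocal Rings}\label{sec:approx}

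Popescu \cite{Pop} proved that every regular \emph{local} ring is a filtered colimit of regular local rings essentially of finite type over $\Z$. We need this for semilocal rings. The proof adapts the N\'eron-type substitution of \cite[Lm.~5.2, 5.3]{Tur}, dropping the smoothness assumed there.

\begin{prp}\label{PR:approx}
Let $R$ be a regular semilocal domain. Every homomorphism from a finitely generated commutative ring $C_0$ to $R$ factors through a finitely generated regular domain.
\end{prp}

\begin{proof}
Let $\frakm_1,\dots,\frakm_s$ be the maximal ideals of $R$. Regular loci of finitely generated rings are open and $R$ is a domain. So it is enough to factor through a finitely generated ring that is regular at the primes under the $\frakm_i$. We use induction on $s$, the case $s=1$ being Popescu's theorem. Enlarge $C_0$ so that it has an element lying under $\frakm_s$ only, and one lying under all $\frakm_i$ except $\frakm_s$.

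Denominators can be cleared as follows. Let $R'$ be a localization of $R$ and suppose $C_0\to R'$ factors through a domain $C$ with generators $b_k$. Send a variable $x$ to a common denominator of their images. The subring of $C[x^{\pm1}]$ generated by $C_0$, $x$ and the $xb_k$ maps to $R$, and it becomes $C[x^{\pm1}]$ on inverting $x$. By induction and the local case, we thus get finitely generated domains $C_0\to C_1\to C_2\to R$, with $C_1$ regular under $\frakm_1,\dots,\frakm_{s-1}$ and $C_2$ regular under $\frakm_s$.

After adjoining variables to $C_1$, we have $C_1=\Lambda/I_1$ and $C_2=\Lambda/I_2$, with $\Lambda$ a polynomial ring over $\Z$ and $I_1\subseteq I_2$. Let $\frakn_i\subset\Lambda$ lie under $\frakm_i$, and let $c$ be the height of $I_1$. Choose $x\in\frakn_s$, lying in no other $\frakn_i$, such that $C_1[1/x]$ is regular and $I_1[1/x]$ is generated by a column $g$ of $c$ elements of $I_1$. Choose a column $h$ of $r$ elements of $I_2$ which generate $I_2$ at $\frakn_s$ and are part of a regular system of parameters there.

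Over $\Lambda_{\frakn_s}$, write $g=mh$ with $m$ a matrix. At a prime $\mathfrak{p}\supseteq I_2$ with $x\notin\mathfrak{p}$, the entries of $g$ are independent in the cotangent space, so $m$ has rank $c$ modulo $\mathfrak{p}$. Thus $m$ has a right inverse over $(\Lambda/I_2)_{\frakn_s}[1/x]$. Clearing denominators gives matrix identities over $\Lambda$,
\[
ug=mh,\qquad m\rho=u'x^e\cdot 1+\sum_jh_j\nu_j,
\]
with $e\geq1$ and $u,u'\notin\frakn_s$. We may also arrange that $u\in\frakn_i$ for $i<s$. Let $V$ and $W$ be columns of $c$ and $r$ variables, and put
\[
\xi=x^eW-\rho V,\qquad \Phi=h-x^e\xi,\qquad \Psi=mW-u'V-\sum_j\xi_j\nu_jV+xg .
\]
Substituting $h=x^e\xi$ in the two identities gives
\[
x^{2e}\Psi\equiv(u+x^{2e+1})\,g \pmod{\Phi}.
\]
Let $C=\Lambda[V,W]/(\Phi,\Psi)$, mapped to $R$ by $V,W\mapsto0$.

Modulo $(\frakn_s,V,W)^2$, we have $\Phi\equiv h$ and $\Psi\equiv mW-u'V$. These $r+c$ elements are independent in the cotangent space, so $C$ is regular under $\frakm_s$. Under $\frakm_i$ with $i<s$, both $x$ and $u+x^{2e+1}$ are units. There $\Phi$ eliminates $W$ and $\Psi$ is equivalent to $g$, so $C$ agrees locally with $C_1[V]$ and is regular. The semilocalization of $C$ at these $s$ primes is regular and connected, hence a domain. The ideal $I_1$ vanishes in it, since it does so under $\frakm_1$. Thus $C_1\to R$ factors through $C[1/y]$ for a suitable $y$.
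\end{proof}

\section{Multisections of Odd Degree}\label{sec:multi}

In this section, \emph{$R$ is a regular semilocal domain essentially of finite type over $\Z[1/2]$}. We use Gabber's theorem \cite[Th.~2.1, 2.4]{IT} in the following form: every separated integral scheme of finite type over $\Z[1/2]$ receives a projective, surjective, generically finite morphism of odd degree from a regular integral scheme.

\subsection{Regular Schemes}

For smooth $M$, the following construction is that of \cite[Lm.~2.1, \S4]{Tur}. We observe that regularity and flatness are enough.

\begin{prp}\label{PR:moving}
Let $M$ be a regular scheme, projective and flat over $R$, with $M(F)\neq\emptyset$. Then there are a finite flat $R(T)$-algebra $B$ of odd rank, for some $T$, which is a regular domain, and an essentially smooth $R$-morphism $\Spec B\to M$. If $M$ is smooth over $R$, then $B$ can be taken \'etale over $R(T)$.
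\end{prp}

\begin{proof}
We may assume $M$ is integral. Apply Gabber's theorem to a finite type model of the closure of an $F$-point. This gives a regular integral projective $R$-scheme $Y$, generically finite of odd degree, with a morphism to $M$. Embed $Y$ in $X=M\times\bbP^N$ with $N\geq 1$. Let $c$ be the relative dimension of $X$, which is also the codimension of $Y$.

The blow-up $X'$ of $X$ along $Y$ is regular and integral, and its exceptional divisor $E$ is a $\bbP^{c-1}$-bundle over $Y$. For $L$ very ample on $X$ and $m$ large and even, $mL-E$ embeds $X'$ in a projective space over $R$. Cut $X'$ with $c$ hyperplanes whose coefficients $T$ are independent variables, and call the resulting projective $R(T)$-scheme $Y'$. The incidence scheme over $R[T]$ is a vector bundle over $X'$, and $Y'$ is a localization of it. The generic fiber of $Y'$ is finite of degree
\[
(mL-E)^c=m^c(L^c)-[F(Y):F],
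\]
which is odd. So $Y'$ is nonempty, regular, integral and essentially smooth over $X'$.

For the residue field $k$ of a maximal ideal, $\dim X'_k\leq\max\{c,\dim Y_k+c-1\}$. Hence $\dim Y'_{k(T)}\leq\max\{0,\dim Y_k-1\}$. Iterating, we may assume that all closed fibers of $Y$ are finite. Then $\dim E_k<c$, so $Y'$ misses $E$ in the closed fibers, and hence everywhere. Thus $Y'$ is essentially smooth over $X$, and so over $M$. It is proper with finite closed fibers, hence finite, and it is flat because it is regular and dominates $\Spec R(T)$. If $M$ is smooth, the closed fibers of $Y'$ are smooth by Bertini's theorem.
\end{proof}

\subsection{Schemes over a Root Algebra}

Let $S$ be a root algebra in which all $n_i$ are powers of $2$, and put $\pi=\pi_1\cdots\pi_s$. The grading of $S$ is an action of $\mu=\prod_i\mu_{n_i}$, which makes $S[1/\pi]$ a $\mu$-torsor over $R[1/\pi]$. For a normal domain $B\supseteq R$, let $\tilde B$ be the subring of $B[1/\pi]\otimes_RS$ spanned by the homogeneous elements integral over $B$.

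\begin{prp}\label{PR:equivariant}
Let $Y$ be a smooth projective $S$-scheme with a compatible $\mu$-action and an equivariant section over $S_F$. Then there is a finite flat $R(T)$-algebra $B$ of odd rank, for some $T$, such that:
\begin{enumerate}[\rm(a)]
\item $B$ is a regular domain in which the distinct prime factors of $\pi$ are pairwise comaximal;
\item there is an equivariant $S$-morphism $\Spec\tilde B\to Y$.
\end{enumerate}
\end{prp}

\begin{proof}
For each maximal ideal $\frakm$ containing some $\pi_i$, fix a regular system of parameters $\pi_i,y_2,\dots,y_d$ of $R_\frakm$. Consider regular projective $R$-schemes $X$ with an action of a quotient $\mu'$ of $\mu$, free where $\pi\neq0$, such that:
\begin{itemize}
\item[$(*)$] The locus $\pi=0$ is a union of $\mu'$-stable divisors $E_0,\dots,E_j$. At each point above such an $\frakm$, local equations of the $E_l$ through the point, together with $y_2,\dots,y_d$, are part of a regular system of parameters.
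\end{itemize}
One such scheme is $Y$, with $\mu'=\mu$ and $E_0=\{t_1\cdots t_s=0\}$.

Suppose $\mu'\neq1$ and choose $\mu_2=\{1,\iota\}\subseteq\mu'$. The fixed scheme $X^\iota$ is $\mu'$-stable and lies in $\pi=0$. Let $X'$ be the blow-up of $X$ along $X^\iota$. We claim that $X'/\iota$ is regular and satisfies $(*)$ for $\mu'/\mu_2$. The divisors are the images of the exceptional divisor and of the strict transforms of the $E_l$.

At a point of $X^\iota$, the equations of the $E_l$ can be chosen to be eigenvectors of $\iota$. Complete them and the invariant elements $y_2,\dots,y_d$ to a regular system of parameters consisting of eigenvectors. Then $X^\iota$ is defined by the anti-invariant parameters $z_1,\dots,z_q$. Take a point above it in the chart where $z_1$ defines the exceptional divisor. It has a regular system of parameters consisting of $z_1$ and invariant elements. The latter include the old invariant parameters and those $z_l/z_1$ which vanish at the point. Since $\iota$ acts trivially on the exceptional divisor, replacing $z_1$ by $z_1^2$ gives a regular system of parameters of $X'/\iota$. Away from the exceptional divisor, $X'\to X'/\iota$ is \'etale. The claim follows.

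Repeating this until $\mu'=1$, we get a regular projective $R$-scheme $M$ satisfying $(*)$ and a morphism $M\to Y/\mu$ that is an isomorphism over $R[1/\pi]$. In particular, $M(F)\neq\emptyset$ and $M$ is smooth over $R[1/\pi]$. By $(*)$, the sequence $\pi_i,y_2,\dots,y_d$ is regular at all points above $\frakm$, so $M$ is flat over $R$. Take $B$ from Proposition~\ref{PR:moving}.

As $\Spec B\to M$ is essentially smooth, $(*)$ pulls back to $B$. A local ring of $B$ above $\frakm$ has dimension $d$, so only one $E_l$ passes through its closed point, and it is defined there by a prime element. This proves (a).

The pullback of $Y\to Y/\mu$ to $B$ is the spectrum of a finite graded $B$-algebra, which equals $B[1/\pi]\otimes_RS$ after inverting $\pi$. It therefore maps to $\tilde B$, proving (b).
\end{proof}

\section{Unimodular Hermitian Forms over Tame Orders}\label{sec:unimod}

We return to an arbitrary regular semilocal domain $R$ with $2\in R^\times$. This section proves:

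\begin{thm}\label{TH:unimod}
Let $A$ be an $R$-order with involution which is tame along $\pi$. Then
\begin{enumerate}[\rm(i)]
\item $W(A)\to W(A_F)$ is injective;
\item $GW(A)\to GW(A_{(\pi)})$ is injective.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{TH:unimod}(i)}

By Remark~\ref{RM:center}, Proposition~\ref{PR:graded} and Lemma~\ref{LM:odd}, it is enough to prove:

\begin{thm}\label{TH:graded}
Let $S$ be a root algebra of $R$, and let $\calA$ be a graded separable projective $S$-algebra with a degree-preserving involution. Then $\Wgr(\calA)\to\Wgr(\calA_F)$ is injective.
\end{thm}

Let $\alpha$ be in the kernel. Adding a hyperbolic form, we represent $\alpha$ by a form $(\calP,f)$ that has a graded Lagrangian over $F$. Note that $\Wgr(\calA)$ is a module over the commutative ring $\Wgr(S)$. When a base ring below is a product of domains, we treat its factors separately.

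\medskip
\noindent\emph{Notation 1.} Given divisors $m_i\mid n_i$ and signs $\varepsilon_i$, let
\[
C=S[\chi_1,\dots,\chi_s]/(\chi_i^{m_i}-\varepsilon_i),\qquad \deg\chi_i=\deg t_i^{n_i/m_i}.
\]
The coefficient of $1$ in $xy$ is a graded unimodular form on $C$. Its Witt class is $\gamma=\prod_{m_i\text{ even}}(1+\varepsilon_i\theta_i)$. Here $\theta_i$ is the rank one form with a generator of length $1$ and degree $\deg t_i^{n_i/2}$. By transfer, $\alpha_C=0$ implies $\gamma\alpha=0$.

\medskip
\noindent\emph{Reduction 2.} We may assume that all $n_i$ are powers of $2$.

\begin{proof}
Let $m_i$ be the odd part of $n_i$ and let $\varepsilon_i=1$, so that $\gamma=1$. Setting $\chi_i=1$ identifies graded $\calA\otimes_SC$-modules with $\calA$-modules graded by the largest $2$-group quotient of $G$. For this coarser grading, $S$ is a root algebra of its degree $0$ part, which is regular because $S$ is faithfully flat over it.
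\end{proof}

\noindent\emph{Reduction 3.} We may assume that $R$ is essentially of finite type over $\Z[1/2]$.

\begin{proof}
The generic Lagrangian is defined over $R[1/h]$ for some $h\neq0$. All our data, including $h$, this Lagrangian and the comaximality of the $\pi_i$, descend to a finitely generated $\Z[1/2]$-subalgebra of $R$. Apply Proposition~\ref{PR:approx} and semilocalize under the maximal ideals of $R$. In the resulting ring, no $\pi_i$ lies in the square of a maximal ideal, since this is so in $R$. Thus $\alpha$ comes from a generically trivial class over a root algebra of that ring.
\end{proof}

\noindent\emph{Notation 4.} Let $Y$ be the $S$-scheme of Lagrangians of $(\calP,f)$, with the grading forgotten. As $\calA$ is separable, a submodule is a summand over $\calA$ if and only if it is one over the base. So $Y$ is closed in a Grassmannian, hence projective.

It is also smooth. Indeed, a pair of complementary Lagrangians is the same as a skew-adjoint endomorphism $x$ with $x^2=1$. To lift it along a square-zero ideal, take any skew-adjoint lift $x$ and replace it by $x(3-x^2)/2$.

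The grading makes $\mu$ act on $Y$, and equivariant points are graded Lagrangians. Hence Proposition~\ref{PR:equivariant} applies to $Y$.

\medskip
\noindent\emph{Claim 5.} The theorem holds if $s=0$. In general, $2^s\alpha=0$.

\begin{proof}
If $s=0$, then by Proposition~\ref{PR:moving}, $\alpha$ dies over a finite \'etale $R(T)$-algebra of odd rank. This algebra is generated by one element, since the residue fields of $R(T)$ are infinite. So $\alpha=0$ by Lemma~\ref{LM:odd}.

In general, take $m_i=n_i$ in Notation 1. The degree $0$ part of $C$ is $C_0\cong R[x_1,\dots,x_s]/(x_i^{n_i}-\varepsilon_i\pi_i)$, which is regular. As $C$ has a unit in every degree, graded $\calA\otimes_SC$-modules are the same as modules over $(\calA\otimes_SC)_0$. This is a separable projective $C_0$-algebra, since it becomes $\calA\otimes_SC$ over $C$. The case $s=0$ gives $\alpha_C=0$, so $\prod_i(1+\varepsilon_i\theta_i)\alpha=0$. Now sum over all choices of signs.
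\end{proof}

Put $\pi=\pi_1\cdots\pi_s$ and take $B$ from Proposition~\ref{PR:equivariant}. By Lemma~\ref{LM:odd}, we may replace $R$ with $R(T)$. Then $B$ is finite flat of odd rank over $R$, and $\calP\otimes_S\tilde B$ has a graded Lagrangian $L$.

\medskip
\noindent\emph{Notation 6.} Since $B$ is regular and semilocal, $\Hom_R(B,R)$ is a free $B$-module of rank one. Let $\psi$ be a generator. For a prime factor $\varpi$ of $\pi_i$ in $B$, write $a=v_\varpi(\pi_i)$ and $n=n_i$, and put
\[
w_\varpi(bt^g)=v_\varpi(b)+ag_i/n\quad(b\in B[1/\pi],\ g\in\Z^s),\qquad \kappa_\varpi=a-1-a/n .
\]
Thus $\tilde B$ is spanned by the homogeneous elements with all $w_\varpi\geq0$. Let $\lambda$ be the product of those $\varpi$ for which $\kappa_\varpi$ is an even integer, and put $r_\varpi=(\kappa_\varpi-v_\varpi(\lambda))/2$.

The number $r_\varpi$ does not lie in the value group $\Z+(a/n)\Z$ of $w_\varpi$. If $n\mid a$, this is because $2r_\varpi$ is odd. Otherwise, it is because $2r_\varpi$ has the same negative $2$-adic valuation as $a/n$.

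Let $\calN\subseteq B[1/\pi]\otimes_RS$ be spanned by the homogeneous $x$ with $w_\varpi(x)>r_\varpi$ for all $\varpi$. It is a graded $\tilde B$-module. Put $\beta(x,y)=(\psi\otimes\mathrm{id})(\lambda xy)$.

Call a graded $S$-submodule \emph{monomial} if it has the form $\bigoplus_{g\in G}b_gB\,t^g$, with each $b_g$ a product of integral powers of the primes $\varpi$. The module $\calN$ is monomial. As the $\varpi$ are comaximal, a sum of two monomial modules is monomial. Monomial modules are free over $R$, hence maximal Cohen--Macaulay over $S$, hence projective over $S$.

\medskip
\noindent\emph{Claim 7.} The form $(\calN,\beta)$ is unimodular, and its class $\varphi\in\Wgr(S)$ satisfies $\varphi\alpha=0$.

\begin{proof}
By the choice of $\psi$, the dual lattice of $\calN$ consists of the $x$ with $\lambda x\calN\subseteq B\otimes_RS$. A homogeneous element $bt^g$ with $0\leq g_j<n_j$ lies in $B\otimes_RS$ if and only if $v_\varpi(b)>-1$ for all $\varpi$. This inequality follows from $w_\varpi(bt^g)>\kappa_\varpi$, and is equivalent to it when $g_i=n-1$. Hence $\calN$ is contained in its dual.

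Conversely, let $x\notin\calN$ be homogeneous. Then $w_\varpi(x)<r_\varpi$ for some $\varpi$, equality being impossible. Choose a homogeneous $y$ such that $\lambda xy$ has $i$-th degree $n-1$ and $w_\varpi(\lambda xy)=\kappa_\varpi$, and such that $y$ is highly divisible by the other primes. Then $w_\varpi(y)=2r_\varpi-w_\varpi(x)>r_\varpi$, so $y\in\calN$. But $\lambda xy\notin B\otimes_RS$. Thus $\calN$ is self-dual.

The module $L\otimes_{\tilde B}\calN$ is a graded summand of $\calP\otimes_S\calN$. It is totally isotropic for $f\otimes\beta$. Over $F$ it equals its orthogonal, since there $f\otimes\beta$ is a transfer of $f_{\tilde B}$. So it is a Lagrangian.
\end{proof}

\noindent\emph{Claim 8.} The class $\varphi$ is a sum of an odd number of rank one forms.

\begin{proof}
Let $N$ be the $R$-lattice $(B,\beta)$. Its dual lattice is $N^\#=\lambda^{-1}B$. Each $B/\varpi B$ is maximal Cohen--Macaulay over a component of the regular ring $R/\pi R$, so $N^\#/N$ is projective over $R/\pi R$.

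Any lattice with this property has an orthogonal basis whose lengths divide $\pi$. Indeed, let $c$ be the product of the prime factors of $\pi$ at which $N^\#\neq N$. The form $c^{-1}\beta$ on $cN^\#\subseteq N$ is $R$-valued and nonzero modulo every maximal ideal. By the Chinese Remainder Theorem, there is $e\in cN^\#$ with $\beta(e,e)\in cR^\times$. As $\beta(e,N)\subseteq cR$, the submodule $eR$ splits off orthogonally, and we conclude by induction.

Now consider
\[
\calN'=NS+\sum_i(N^\#\cap\pi_i^{-1}N)\,t_i^{n_i/2}S .
\]
An orthogonal basis of $N$ splits $\calN'$ into $\operatorname{rank}_RB$ orthogonal pieces. The piece of a basis vector $e$ is generated by $et_i^{-n_i/2}$ near the common zeros of $\pi_i$ and $\beta(e,e)$, and by $e$ elsewhere. So each piece is a unimodular form of rank one, and $\calN'$ is self-dual.

On the other hand, $\calN'$ is monomial, so $\calN+\calN'$ is projective. Therefore the diagonal copy of $\calN\cap\calN'$ is a summand of $\calN\oplus\calN'$. It is a Lagrangian for $\beta\oplus(-\beta)$, so $\varphi=[\calN']$.
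\end{proof}

A rank one form has square $1$, so Claim 8 gives $\varphi^2\in1+2\Wgr(S)$. Hence a power of $\varphi$ lies in $1+2^s\Wgr(S)$. Claims 5 and 7 now give $\alpha=0$. This proves Theorem~\ref{TH:graded}.\qed

\subsection{Proof of Theorem~\ref{TH:unimod}(ii)}

We return to the notation of Theorem~\ref{TH:unimod}. By Lemma~\ref{LM:odd}, we may assume that the residue fields of $R$ are infinite.

Let $N$ be a finitely generated torsion $A$-module of projective dimension at most $1$. It has a class $[N]\in K_0(A)$ and a dual $N^\vee=\Ext^1_A(N,A)=\Hom_A(N,A_F/A)$, with $[N^\vee]=-[N]^*$. A \emph{linking form} on $N$ is a skew-hermitian form $N\times N\to A_F/A$ inducing an isomorphism $N\to N^\vee$. The same definitions apply over $A_{(\pi)}$. Projective $\quo{A}$-modules are examples of such $N$, and on them $\vee$ is the duality $\Hom_A(-,J^{-1}/A)$.

\medskip
\noindent\emph{Claim 9.} If a projective $\quo{A}$-module $N$ has a linking form, then $\Hyp([N])=0$ in $GW(A)$.

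\begin{proof}
Write $N=Q/Q_1$ with $Q$ and $Q_1$ projective. Lift the form to a skew-hermitian $b:Q\times Q\to J^{-1}$. The graph $L=\{(x,b(x,-)):x\in Q_1\}$ is a submodule of $\Hyp(Q)$ and a Lagrangian over $F$. The induced map $Q\oplus Q^*\to L^*=Q_1^*$ is onto, because $Q$ maps onto $Q_1^*/Q^*=N^\vee$. So $L$ is a summand, hence a Lagrangian, and $\Hyp(Q)\cong\Hyp(Q_1)$.
\end{proof}

\noindent\emph{Claim 10.} If $N$ is a projective $\quo{A}$-module and $N_{(\pi)}$ has a linking form, then so does $N$.

\begin{proof}
The skew-hermitian forms on $N$ make up a vector bundle over $\quo{R}$, in which the linking forms are open. By the Chinese Remainder Theorem and our assumption on the residue fields, it is enough to see that this open set meets every closed fiber.

Over a strict henselization of $\quo{R}$, which is a domain, $\quo{A}$ is a product of matrix algebras. The duality permutes the indecomposable projectives $N_j$. If $N_j\cong N_j^\vee$, then $\Hom(N_j,N_j^\vee)$ is generated by one form, which is hermitian or skew-hermitian. Over any field-valued point, a linking form exists if and only if $N_j$ and $N_j^\vee$ have equal multiplicities in $N$ and the multiplicity is even in the hermitian case. This condition is independent of the point, and it holds at the generic one.
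\end{proof}

\noindent\emph{Claim 11.} Every $x\in K_0(A_{(\pi)})$ with $\Hyp(x)=0$ equals $[N]+y-y^*$, where $N$ is an $\quo{A}_{(\pi)}$-module with a linking form.

\begin{proof}
After stabilizing, $x=[Q]-[Q']$ with $Q,Q'$ Lagrangians of one space $(V,h)$. As $A_{(\pi)}$ is hereditary, $W=Q\cap Q'$ is a summand. Passing to $W^\perp/W$, we may assume $V_F=Q_F\oplus Q'_F$. Let $N=V/(Q\oplus Q')$, so that $x=[N]+[Q]-[Q]^*$.

For $v=q+q'$ and $w=r+r'$ in $V$, with $q,r\in Q_F$ and $q',r'\in Q'_F$, put $b(v,w)=h(q',r)$ modulo $A_{(\pi)}$. This is well defined on $N$. It is skew-hermitian because $h(v,w)\in A_{(\pi)}$. If $b(v,V)=0$, then $q'\in V$, so $v\in Q\oplus Q'$. Comparing lengths, we see that $b$ is a linking form.

Suppose $NJ^j\neq0=NJ^{j+1}$ with $j\geq1$. Then $N_1=NJ^j$ is totally isotropic, since $J^jJ^{-j-1}J^j\subseteq A$. The module $N_1^\perp/N_1$ is shorter than $N$ and has a linking form, and $[N]=[N_1^\perp/N_1]+[N_1]-[N_1]^*$. The claim follows by induction.
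\end{proof}

By part (i), an element of the kernel of $GW(A)\to GW(A_{(\pi)})$ has the form $\Hyp(x)$. Apply Claim 11 to $x_{(\pi)}$. By Lemma~\ref{LM:modules}, $N$ extends to a projective $\quo{A}$-module, $y$ lifts to $K_0(A)$, and $x=[N]+y-y^*$ holds in $K_0(A)$. Claims 9 and 10 give $\Hyp(x)=0$.\qed

\section{Non-Unimodular Hermitian Forms over Tame Orders}\label{sec:nonunimod}

Let $(A,\sigma)$ be tame along $\pi$, and let $(P,f)$ be a nearly unimodular $u$-hermitian space. Then $f_F$ is unimodular, and $\corad(f)\cong P^\#/P$, where $P^\#\subseteq P_F$ is the dual lattice of $P$. Put
\[
E=\{g\in\End_A(P): gP^\#\subseteq P^\#\}.
\]
This order is stable under the involution $\tau$ adjoint to $f$, and $E_{(\pi)}$ is hereditary by Lemma~\ref{LM:transfer} below.

Consider a simple factor of $E_F$ on which $\tau$ is an orthogonal involution, and a nonzero prime $\delta$ of the center of the corresponding factor of $E_{(\pi)}$. Let $\hat E_\delta$ be the completion. We call $\delta$ \emph{exceptional} if $\hat E_\delta$ is an order in a split algebra and $\tau$ maps no simple factor of $\hat E_\delta/\Jac(\hat E_\delta)$ to itself. Suppose the factor of $E_F$ has $t$ exceptional primes. Assign to it the number $t-1$ if it is split and $t>0$, and the number $t$ otherwise. Let $c(f)$ be the sum of these numbers over all orthogonal factors.

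\begin{thm}\label{TH:main}
Let $R$ be a regular semilocal domain with $2\in R^\times$, let $(A,\sigma)$ be an $R$-order with involution which is tame along $\pi$, and let $(P,f)$ be a nearly unimodular $u$-hermitian space over $(A,\sigma)$.
\begin{enumerate}[\rm(i)]
\item If $(P',f')$ is nearly unimodular and $f'_{(\pi)}\cong f_{(\pi)}$, then $f'\cong f$.
\item The map $\gen(f)\to\gen(f_{(\pi)})$ is bijective, and $|\gen(f)|=2^{c(f)}$.
\end{enumerate}
\end{thm}

We begin by moving the problem to $(E,\tau)$, following \cite[\S4]{BF}.

\begin{lem}\label{LM:transfer}
The order $E$ is tame along $\pi$. Up to isomorphism, the forms with the same base module and coradical as $f$ are the forms $f(x,ay)$ with $a=a^\tau\in E^\times$. Two of them are isomorphic if and only if the corresponding forms $\form{a}$ over $(E,\tau)$ are. The last statement also holds over $R_{(\pi)}$ and over $F$.
\end{lem}

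\begin{proof}
For tameness, we may assume that $A$ is a standard order. The surjection $P^\#/P^\#J\to P^\#/P$ splits and idempotents lift, so $P^\#=Q_0\oplus Q_1$ with $P=Q_0\oplus Q_1J$. Let $V$ be an indecomposable projective module; the others are isomorphic to the $VJ^j$. Then the pair $P\subseteq P^\#$ is a direct sum of copies of the pairs $X_j=(VJ^{\lceil j/2\rceil}\subseteq VJ^{\lfloor j/2\rfloor})$, $0\leq j<2r$. We have $\Hom(X_j,X_k)=\calO$ for $k\leq j$ and $\Hom(X_j,X_k)=\varpi\calO$ for $k>j$. So $E$ is a standard order.

By \cite[Lm.~4.4]{BF}, a morphism of finitely generated projective modules over a semilocal ring is determined up to isomorphism by its source, target and cokernel. So a form $f'$ as in the lemma may be assumed to live on $P$ and to have dual lattice $P^\#$. Then $f'(x,y)=f(x,ay)$ with $a=a^\tau$ and $aP^\#=P^\#$. Dualizing gives $aP=P$, so $a\in E^\times$. Finally, an isometry between two such forms preserves both $P$ and $P^\#$, so it lies in $E^\times$.
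\end{proof}

\begin{lem}\label{LM:local}
Let $\hat E$ be a hereditary order in $\End_K(V)$, with $K$ a complete discretely valued field. Assume $\hat E$ is stable under the involution $\tau$ adjoint to a symmetric bilinear form $q$, and write $U(\hat E)=\{g\in \hat E:g^\tau g=1\}$.
\begin{enumerate}[\rm(i)]
\item $U(\hat E)$ has an element of determinant $-1$ if and only if $\tau$ stabilizes a simple factor of $\hat E/\Jac(\hat E)$.
\item If $\tau$ stabilizes no factor, then some simple $\hat E$-module $N$ has the following property. For every right ideal $\fraka$ with $\hat E/\fraka\cong N$, the module $\fraka^\#/\fraka$ is semisimple, and exactly two self-dual right $\hat E$-lattices contain $\fraka$. They are $\hat E$ and $g\hat E$, with $g$ an isometry of $q$ of determinant $-1$. Here duals are taken relative to $x^\tau y$.
\end{enumerate}
\end{lem}

\begin{proof}
The order $\hat E$ is the stabilizer of a chain of lattices in $V$ which is closed under duality. Its residual simple factors are the rings $\End(L/L')$ for consecutive lattices $L\supset L'$.

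(i) The residue of $\det g$ is the product of the determinants of $g$ on these factors. If $\tau$ moves every factor, they cancel in pairs. If $\tau$ stabilizes $\End(L/L')$, then $L'$ is a multiple of $L^\#$, and a multiple of $q$ induces a nondegenerate symmetric form on $L/L'$. So the factor has a symmetric idempotent of rank one. It lifts to a symmetric idempotent $e\in\hat E$, and $1-2e$ has determinant $-1$.

(ii) Lift an idempotent to get $e\in\hat E$ with $e+e^\tau=1$. Choose a basis $e_1,\dots,e_m$ of $eV$ adapted to the chain, and the dual basis $e_{-1},\dots,e_{-m}$ of $e^\tau V$. Then $\hat E$ consists of the matrices with $\operatorname{val}(x_{kl})\geq w_l-w_k$, for real weights with $w_{-k}=-w_k$. The simple factors correspond to the classes of the weights modulo $\Z$, so no $w_k$ lies in $\frac12\Z$. Rescaling and permuting the basis, we may assume $0<w_1\leq\dots\leq w_m<\frac12$.

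Let $\rho_k$ be the $k$-th row of $\hat E$. Then $\rho_{-1}\subset\rho_1$, and $N=\rho_1/\rho_{-1}$ is simple. Let $g$ be the reflection exchanging $e_1$ and $e_{-1}$, and let $\fraka=\hat E\cap g\hat E$. Then $\hat E/\fraka\cong N$ and $\fraka^\#/\fraka=(e_1\otimes N)\oplus(e_{-1}\otimes N)$. The self-dual lattices containing $\fraka$ correspond to the isotropic lines of the residual hyperbolic plane spanned by $e_1,e_{-1}$. There are two, giving $\hat E$ and $g\hat E$.

Finally, $U(\hat E)$ maps onto the unit group of each simple factor, by Hensel's lemma. It therefore acts transitively on the right ideals with quotient $N$, and its elements have determinant $1$ by (i).
\end{proof}

The next proposition does not assume tameness. In its setting, $E$ is hereditary by \cite[Lm.~4.5]{BF}, so $c(f)$ is defined, and the last three statements of Lemma~\ref{LM:transfer} hold with the same proof. The count by weak approximation is the method of \cite{BF2}.

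\begin{prp}\label{PR:dim-one}
Let $R$ be a semilocal principal ideal domain with $2\in R^\times$ which is not a field, and let $f$ be a $u$-hermitian form with semisimple coradical over a hereditary $R$-order with involution. Then $|\gen(f)|=2^{c(f)}$.
\end{prp}

\begin{proof}
A hereditary order contains the integral closure of $R$ in the center of its algebra. Working factor by factor, we may therefore assume that $R$ is the ring of $\tau$-fixed central elements of $E$. We must count the classes of forms $\form{a}$ with $a=x^\tau x\in E^\times$ and $x\in E_F^\times$.

Over each completion $\hat E_\delta$, the form $\form{1,-a}$ has a generic Lagrangian. Its intersection with $\hat E_\delta^2$ is a summand, hence a Lagrangian. So $\form{1}\cong\form{a}$ modulo the radical, and by Hensel's lemma $a=y_\delta^\tau y_\delta$ with $y_\delta\in\hat E_\delta^\times$. Sending $\form{a}$ to $(xy_\delta^{-1})_\delta$ defines an injection
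\[
\gen(f)\to U(E_F)\,\Big\backslash\prod_\delta U(\hat E_\delta\otimes_R F)\Big/\prod_\delta U(\hat E_\delta).
\]
It is onto because $E_F^\times$ is dense in $\prod_\delta(\hat E_\delta\otimes_RF)^\times$.

The neutral component of the unitary group of $E_F$ is a rational variety, by the Cayley transform, so it satisfies weak approximation. Hence there is one double coset unless $\tau$ is orthogonal. In the orthogonal case, the double cosets are detected by the reduced norm, with values in $\prod_\delta\{\pm1\}$. Over a field, an isometry of reduced norm $-1$ exists if and only if the algebra is split \cite[\S2.6]{Kneser}. By Lemma~\ref{LM:local}(i), the double cosets thus form the group $\{\pm1\}^t$, indexed by the exceptional primes, modulo the diagonal if $E_F$ is split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
(i) By Lemma~\ref{LM:modules}, $P\cong P'$ and $\corad(f)\cong\corad(f')$. So $f'$ corresponds to a form $\form{a}$ over $E$ which is isomorphic to $\form{1}$ over $E_{(\pi)}$. By Theorem~\ref{TH:unimod}(ii), the two have the same class in $GW(E)$. By Proposition~\ref{PR:cancel}, they are isomorphic.

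(ii) The map is injective by (i), which also settles the case $\pi\in R^\times$. By Proposition~\ref{PR:dim-one}, it remains to prove surjectivity. By Remark~\ref{RM:center}, we may assume that $E$ has center $R$ and $\tau$ is orthogonal. Given a set $\Delta$ of exceptional primes, we must realize the double coset with sign $-1$ exactly on $\Delta$.

For $\delta\in\Delta$, let $N_\delta$ be the simple module of Lemma~\ref{LM:local}(ii). By Lemma~\ref{LM:modules}(i), there is a projective $\quo{E}$-module $N=E/\fraka$ with $N_{(\pi)}\cong\bigoplus_{\delta\in\Delta}N_\delta$. The module $C=\fraka^\#/\fraka$ is an extension of $N^\vee$ by $N$, so it embeds in $C_{(\pi)}$, which is semisimple. Thus $C$ is an $\quo{E}$-module, and it is projective over $\quo E$.

The form $x^\tau y$ induces a nonsingular hermitian form $C\times C\to E_F/E$ with Lagrangian $N$. Choose a complementary Lagrangian $I/\fraka$. Then $I$ is a self-dual lattice, and it is projective because $\fraka^\#/I\cong N$. By Lemma~\ref{LM:local}(ii), its completion at $\delta\in\Delta$ is $g_\delta\hat E_\delta$ with $\det g_\delta=-1$. At the other prime factors of $\pi$ it agrees with $E$. So $I_{(\pi)}\cong E_{(\pi)}$ as modules, and Lemma~\ref{LM:modules}(ii) gives $I=xE$ for some $x\in E_F^\times$. The form $\form{x^\tau x}$ has the required double coset.
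\end{proof}

\begin{cor}\label{CR:maximal}
Let $(A,\sigma)$ be tame along $\pi$, with $A_{(\pi)}$ a maximal order. Then two nearly unimodular $u$-hermitian forms which are rationally isomorphic and have isomorphic coradicals are isomorphic.
\end{cor}

\begin{proof}
Rationally isomorphic lattices over the maximal order $A_{(\pi)}$ are isomorphic \cite[Lm.~4.8]{BF}. So the base modules are isomorphic by Lemma~\ref{LM:modules}(ii). At a prime $\delta$ where the completed algebra is split and $\tau$ is orthogonal, $f$ is Morita equivalent to a symmetric bilinear form over a discrete valuation ring. Such a form is diagonalizable, so it has a reflection. By Lemma~\ref{LM:local}(i), $\delta$ is not exceptional. Hence $c(f)=0$.
\end{proof}

For $A=R$, this covers quadratic forms with simple degeneration of any multiplicity along a regular divisor, in any dimension.

\begin{example}\label{EX:counter}
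Let $R=\Z_{(5)}$ and $A=R[i]\oplus jR[i]$, where $i^2=-1$, $j^2=-5$ and $ij=-ji$. The ideal $jA$ is invertible and $A/jA\cong\mathbb{F}_5\times\mathbb{F}_5$, so $A$ is hereditary. Let $\sigma$ be the involution with $i^\sigma=-i$ and $j^\sigma=j$. For $y=y_0+jy_1$ with $y_0,y_1\in\Q(i)$, we have
\[
y^\sigma y=|y_0|^2-5|y_1|^2+2jy_0y_1 .
\]
The element $a=4+2j$ is symmetric, and it is a unit since its reduced norm is $36$. The equation $y^\sigma y=a$ has the solution $y_0=2+i$, $y_1=(2-i)/5$. Any solution has $y_0y_1=1$ and $|y_0|^2-5|y_0|^{-2}=4$. This forces $|y_1|^2=1/5$, so $y\notin A$. Thus $\form{1}$ and $\form{a}$ are unimodular and rationally isomorphic, but not isomorphic. Here $c(\form{1})=1$.

This contradicts Theorems 3.1, 4.1(i) and 5.3 of \cite{BF} as stated. The step that fails is the reduction to a complete base ring (Reduction~1 in the proof of their Theorem 3.1). Their statements for complete base rings, maximal orders and group rings remain true.
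\end{example}

\begin{remark}\label{RM:sharp}
(i) The divisor $\pi=0$ cannot be allowed to have normal crossings, even for $A=R$. Let $R$ be the semilocalization of $\Q[x,y]$ at the points $(\pm1,1)$, and let
\[
\pi=(x^2-y)(1-y)=(x+y)^2-y(x+1)^2 .
\]
The second expression shows that $\form{1,-\pi}$ represents $y$ over $F$. So it is rationally isomorphic to $\form{y,-y\pi}$, and both coradicals are $R/\pi R$. An isometry over $R$ would make $y$ a square modulo $\pi$. A square root would be $\pm x$ on one branch and $\pm1$ on the other, and these cannot agree at both closed points. For a local example, take $R=\Q[x,y]_{(x,y)}$, the node $\pi=x^2-(1+y)y^2$, and the unit $1+y$ in place of $y$.

(ii) The assumption $2\in R^\times$ is needed: compare $\form{1,-1}$ with the hyperbolic plane over $\Z_{(2)}$. Near unimodularity is needed by \cite[Rm.~4.6(i)]{BF}.

(iii) For $\dim R\geq2$, we do not treat wildly ramified orders, nor the existence statement \cite[Th.~4.1(ii)]{BF}, which then becomes a question of purity.
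\end{remark}

\section{A Cohomological Result}\label{sec:coh}

Let $R$ be a regular semilocal domain with $2\in R^\times$. Write $\uU(f)$ for the isometry group scheme of $f$, and $\uU(f)^0$ for its neutral component.

\begin{thm}\label{TH:coh}
Let $(P,f)$ be a unimodular $u$-hermitian space over an order with involution $A$ which is tame along $\pi$.
\begin{enumerate}[\rm(i)]
\item The kernel of $\Het(R,\uU(f))\to\Het(F,\uU(f))$ has $2^{c(f)}$ elements.
\item If $A$ is separable over $R$, then $\Het(R,\mathbf{G})\to\Het(F,\mathbf{G})$ is injective for $\mathbf{G}=\uU(f)$ and for $\mathbf{G}=\uU(f)^0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) As in \cite[\S5]{BF}, $\Het(R,\uU(f))$ classifies the unimodular $u$-hermitian forms on $P$. Indeed, since $R$ is semilocal, a module that is \'etale-locally isomorphic to $P$ is isomorphic to $P$. Over a strict henselization, any two such forms are isomorphic modulo the radical, hence isomorphic. So the kernel is $\gen(f)$, and Theorem~\ref{TH:main}(ii) applies.

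(ii) For $\uU(f)$, use Theorem~\ref{TH:main}(i) with $\pi=1$. For $\uU(f)^0$, it is enough by twisting to show that the kernel is trivial. We have $\uU(f)=\uU(E,\tau)$, and by Shapiro's lemma we may assume that $R$ is the $\tau$-fixed center of $E$. Then $\uU(f)$ is connected unless $\tau$ is orthogonal, in which case $\uU(f)/\uU(f)^0=\mu_2$. A nontrivial element of the kernel must then be the boundary of $-1$. If this boundary is trivial over $F$, then $E_F$ is split \cite[\S2.6]{Kneser}, so $E$ is split \cite[Th.~7.2]{AG}. Thus $\tau$ is adjoint to a diagonal quadratic form. This form has a reflection, so the boundary is trivial over $R$.
\end{proof}

\section{Forms with a Group Action}\label{sec:gamma}

Keep $R$ and $\pi$ as before, and let $\Gamma$ be a finite group. A \emph{$\Gamma$-form} is a $\Gamma$-invariant symmetric or skew-symmetric bilinear form on an $R\Gamma$-module which is finitely generated and projective over $R$. The uniqueness part of \cite[Th.~7.2]{BF} extends to all dimensions.

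\begin{thm}
Assume $|\Gamma|\in R^\times$. Let $f,f'$ be $\Gamma$-forms whose coradicals are projective over $R/\pi R$ and isomorphic as $R\Gamma$-modules. If $f_F\cong f'_F$ as $\Gamma$-forms, then $f\cong f'$ as $\Gamma$-forms.
\end{thm}

\begin{proof}
The algebra $A=R\Gamma$ is separable. So it is tame along $\pi$ with $J=\pi A$, and $A_{(\pi)}$ is maximal. Sending $f$ to $\sum_{g\in\Gamma}f(xg,y)g$ identifies $\Gamma$-forms with $\pm1$-hermitian forms over $A$, for the involution $g\mapsto g^{-1}$, and it preserves coradicals; see \cite[Pr.~7.3]{BF}. By separability, an $A/\pi A$-module which is projective over $R/\pi R$ is projective. Now apply Corollary~\ref{CR:maximal}.
\end{proof}

\end{document}
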